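\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\xh}[1]{\hat{x}^{(#1)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\conv}{conv}

\title{Minimax-Optimal Robust 1-bit Compressed Sensing\\ with Banded Iterative Hard Thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robust 1-bit compressed sensing asks for an estimate of a $k$-sparse unit vector $x\in\R^n$ from the signs of $m$ Gaussian measurements, after an adversary has flipped a $\tau$-fraction of them. Matsumoto and Mazumdar proved that binary iterative hard thresholding (BIHT) reaches error $O(\epsilon+\tau\sqrt{\log(1/\tau)})$ with $\tilde O(k/\epsilon)$ measurements. We determine the optimal error and the optimal number of Gaussian measurements up to universal constants, and attain both with a variant of BIHT that discards measurements outside a data-dependent band. With $m=O(\frac{k}{\epsilon}\log\frac{en}{k\epsilon})$, the variant has limiting error at most $\epsilon+100\tau$, simultaneously for all signals and all corruptions. It comes within a factor of two of this bound in $O(\log\log\frac1\epsilon)$ iterations, and knows neither $\epsilon$ nor $\tau$. For a signal fixed in advance, $m=O(\frac{k}{\epsilon}\log\frac{en}{k})$ suffices. We prove matching lower bounds for every decoder. In particular, the additional $\frac k\epsilon\log\frac1\epsilon$ measurements are an unavoidable cost of universality. We also show that BIHT itself cannot avoid the factor $\sqrt{\log(1/\tau)}$.
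\end{abstract}

\section{Introduction}

A sparse signal can be reconstructed from far fewer linear measurements than its dimension \cite{CRT,Don}. The 1-bit model of Boufounos and Baraniuk \cite{BB} asks how much of this survives when only the sign of each measurement is stored. A decoder receives a matrix $A\in\R^{m\times n}$ and the vector $\sign(Ax)$, where $x$ is a $k$-sparse unit vector, and must locate $x$ to within Euclidean distance $\epsilon$. In the robust version, an adversary who sees $A$ and $x$ first changes up to $\tau m$ of the signs. A guarantee is \emph{universal} if one draw of $A$ serves every $x$.

Jacques et al.\ \cite{JLBB} showed that $\Omega(k/\epsilon)$ measurements are needed, and that without noise $O(\frac k\epsilon\log\frac n\epsilon)$ Gaussian measurements suffice for an exhaustive decoder. They also proposed binary iterative hard thresholding (BIHT). Following Friedlander et al.\ \cite{FJPY}, Matsumoto and Mazumdar \cite{MM1} proved that normalized BIHT needs only $\tilde O(k/\epsilon)$ measurements. In \cite{MM2}, the starting point of this paper, they extended the result to adversarial flips. Their universal guarantee has
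\begin{equation}\label{eq:old}
\text{error }\ \epsilon+O\Big(\sqrt{\epsilon\tau}+\tau\sqrt{\log\tfrac{2e}{\tau}}\Big)
\qquad\text{with}\qquad
m=O\Big(\frac k\epsilon\log\frac{en}{k\epsilon}\sqrt{\log\frac{e}{\epsilon}}\Big).
\end{equation}
(The last square root is absent from the statement in \cite{MM2}. We quote the count as corrected in \cite{MMu} on the basis of \cite{MM1}.) The same error floor appears in the recent analysis of unnormalized BIHT by Mazumdar and Mukherjee \cite{MMu}, and the same number of measurements in that of Chen and Maleki \cite{CM}. An error of $\epsilon+O(\tau)$ was obtained by Awasthi et al.\ \cite{ABHZ}, but with $\tilde O(k/\epsilon^3)$ measurements.

Thus \eqref{eq:old} exceeds the elementary lower bounds by several logarithmic factors. We decide, for each of them, whether it is necessary.

\subsection{Our Contributions}

We introduce \emph{banded BIHT} (Algorithm~\ref{alg}), which like BIHT costs $O(mn)$ operations per iteration. Our main result, Theorem~\ref{thm:main}, is a universal guarantee with
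\begin{equation}\label{eq:new}
\text{error }\ \epsilon+100\tau
\qquad\text{with}\qquad
m=O\Big(\frac k\epsilon\log\frac{en}{k\epsilon}\Big).
\end{equation}
Both square roots of logarithms in \eqref{eq:old} disappear. The doubly exponential convergence proved in \cite{MM2} is retained, and the algorithm remains unaware of $\tau$. Some change to the algorithm is required, since the term $\tau\sqrt{\log(1/\tau)}$ is tight for normalized BIHT (Proposition~\ref{prop:biht}).

If the signal is fixed before $A$ is drawn, the logarithm in \eqref{eq:new} improves to $\log(en/k)$, even though the flips may still depend on $A$ (Theorem~\ref{thm:fixed}). No decoder, efficient or not, can improve either result by more than a constant factor with Gaussian measurements (Theorem~\ref{thm:lower}). In terms of $m$, for $2\le k\le n/2$, $m\ge Ck\log(en/k)$ and success probability $3/4$, the optimal error is
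\[
\Theta\Big(\frac km\log\frac{mn}{k^2}+\tau\Big)\ \text{ for universal recovery},
\qquad
\Theta\Big(\frac km\log\frac{en}{k}+\tau\Big)\ \text{ for a fixed signal}.
\]
To our knowledge, neither rate was known to be attainable in polynomial time, even for $\tau=0$. Nor are we aware of an earlier proof that universal recovery requires $\Omega(\frac k\epsilon\log\frac1\epsilon)$ Gaussian measurements.

Theorem~\ref{thm:main} also covers signals that are not sparse, with an additional error linear in the tail of the signal. The corresponding universal bound for normalized BIHT \cite{CM} has a logarithmic factor in this term, and its authors ask whether the factor can be avoided. We avoid it for the banded algorithm.

\subsection{Other Related Works}

Restricting attention to a band around the current hyperplane is the \emph{margin-based localization} of learning theory \cite{BBZ,BL}. Awasthi, Balcan and Long \cite{ABL} used it to obtain error linear in the rate of adversarial noise, and perceptron-type versions appear in \cite{YZ,Shen}. The closest of these results is that of Shen \cite{Shen}, who learns a sparse halfspace to error $O(\mathrm{opt})+\epsilon$ from $\tilde O(\frac k\epsilon\,\mathrm{polylog}\,n)$ samples. There the target is fixed and the examples are drawn independently from a noisy distribution. We borrow the band from this literature. What we add is a calibration of the band from the observed mismatches, and an analysis that loses no logarithms when one adversarially corrupted sample is reused in every iteration.

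Our proof follows the plan of \cite{FJPY,MM1,MM2}, in which convergence is deduced from a restricted approximate invertibility condition (RAIC). Chen and Yuan \cite{CY} extend that plan to other quantizers and signal sets, up to logarithmic factors. Local binary embeddings \cite{OR} yield guarantees for Hamming distance minimization, for which no efficient implementation is known.

As for lower bounds, the fixed-signal bound without sparsity goes back to Long \cite{Long}, and approximately sparse signals are treated in \cite{CMY}. Our universal lower bound uses a second moment computation of the kind applied to symmetric perceptrons in \cite{APZ}.

\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation and describes the algorithm. Section~\ref{sec:main} states the results and outlines the argument. Sections~\ref{sec:pfmain} and~\ref{sec:pfraic} prove the upper bounds. The appendices contain the concentration inequalities and the lower bounds.

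\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Let $1\le k\le n$. We write $\|\cdot\|$ for the Euclidean norm, $d_H$ for Hamming distance, $\I$ for an indicator, and $\Sigma^n_k$ for the vectors in $\R^n$ with at most $k$ nonzero entries. We take $\sign(0)=1$. Set
\[
\X=S^{n-1}\cap\Sigma_k^n,\qquad U=\{u\in\Sigma^n_{3k}:\|u\|\le1\},\qquad K=\conv(U),\qquad L=k\log\frac{en}{k}.
\]
The standard normal density is $\phi$, and $\psi(s)=\int_{-s}^s\phi$. On $[0,\infty)$ the function $\psi$ is concave, with $0\le\psi'\le\sqrt{2/\pi}<0.8$.

Unless stated otherwise, the rows $A_1,\dots,A_m$ of $A$ are i.i.d.\ $\mathcal N(0,I_n)$. For a function $f$ of $a\in\R^n$, put $Pf=\E f(A_1)$ and $P_mf=\frac1m\sum_if(A_i)$. Within such functions we abbreviate $a_u=\ip au$. For $\tau\ge0$, a vector $y\in\{-1,1\}^m$ is a \emph{$\tau$-corrupted response for $x$} if $d_H(y,\sign(Ax))\le\tau m$.

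\subsection{Hard Thresholding and the Banded BIHT Algorithm}

The operator $T_k$ keeps $k$ entries of largest magnitude, with ties broken arbitrarily, and sets the others to zero. (It is the identity if $k\ge n$.) We measure the tail of a vector by
\[
\sigma_k(x)=\|x-T_k(x)\|+\frac{\|x-T_k(x)\|_1}{\sqrt k},
\]
which vanishes on $\X$. Let $\eta=\sqrt{2\pi}/\psi(1)$, so that $\pi<\eta<3.7$. Given a response $y$ and a current estimate $v\in\X$, define
\begin{subequations}\label{eq:update}
\begin{align}
\hat\theta&=\frac\pi m\,d_H\big(y,\sign(Av)\big),\\
h&=\frac1m\sum_{i=1}^mA_i\cdot\frac{y_i-\sign\ip{A_i}v}{2}\cdot\I\big(|\ip{A_i}v|<\sin\hat\theta\big),\\
H(y,v)&=v\cos\hat\theta+\eta\,\big(h-\ip hv v\big).
\end{align}
\end{subequations}
Here $\hat\theta$ estimates the angle between $v$ and the signal, and $h$ is the BIHT correction restricted to a band. For comparison, normalized BIHT uses $v+\frac{\sqrt{2\pi}}{2m}A^{\mathsf T}(y-\sign(Av))$ in place of $H(y,v)$.

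\begin{algorithm}[h]
\caption{Banded BIHT: input $y$, $A$, $k$}\label{alg}
Choose any $\xh0\in\X$\;
\For{$t=1,2,3,\dots$}{
$\tilde x^{(t)}\gets H(y,\xh{t-1})$\;
$\xh t\gets T_k(\tilde x^{(t)})/\|T_k(\tilde x^{(t)})\|$, \ or $\xh t\gets\xh{t-1}$ if $\tilde x^{(t)}=0$\;
}
\end{algorithm}

All guarantees below hold simultaneously for every initialization and every way of breaking ties.

\subsection{Some Universal Constants}

The letters $C$ and $c$ denote positive universal constants that may change from line to line. The numbered constants $C_0,\dots,C_3\ge1$ are fixed. Of these, $C_0$ comes from Lemma~\ref{lem:dev}, $C_2$ comes from Lemma~\ref{lem:hamming}, and
\[
C_1=150\,C_0,\qquad C_3=400\,C_2+4 .
\]

\section{Main Results and Technical Overview}\label{sec:main}

\begin{theorem}[Universal recovery]\label{thm:main}
There is a universal constant $C$ with the following property. Let $\epsilon,\rho\in(0,1]$ and
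\begin{equation}\label{eq:m}
m\ge\frac C\epsilon\Big(k\log\frac{en}{k\epsilon}+\log\frac1\rho\Big).
\end{equation}
With probability at least $1-\rho$, for all $x\in S^{n-1}$, all $\tau\ge0$ and all $\tau$-corrupted responses for $x$, the iterates of Algorithm~\ref{alg} satisfy
\[
\|x-\xh t\|\le2^{2^{-t}}\epsilon_0^{\,1-2^{-t}}\quad\text{for all }t\ge0,
\qquad\text{where }\ \epsilon_0=\epsilon+100\tau+C_3\,\sigma_k(x).
\]
In particular, $\limsup_{t}\|x-\xh t\|\le\epsilon+100\tau$ for every $k$-sparse $x$.
\end{theorem}

The error is at most $2\epsilon_0$ once $t\ge\log_2\log_2(2/\epsilon)$. Since $\sigma_{2k}(x)\le2\|x-T_k(x)\|_1/\sqrt k$, running the algorithm with sparsity $2k$ gives instance optimality in its usual $\ell_2/\ell_1$ form.

\begin{theorem}[Recovery of a fixed signal]\label{thm:fixed}
There is a universal constant $C$ with the following property. Fix $x\in\X$, let $\epsilon,\rho\in(0,1]$, and let
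\[
m\ge\frac C\epsilon\Big(k\log\frac{en}{k}+\log\frac1\rho\Big).
\]
With probability at least $1-\rho$, for all $\tau\ge0$, all $\tau$-corrupted responses for $x$ and all $t\ge0$,
\[
\|x-\xh t\|\le2^{(3/4)^t}(\epsilon+100\tau)^{1-(3/4)^t}.
\]
\end{theorem}

The next theorem shows that both results are optimal. A \emph{decoder} is any measurable map $D$ from pairs $(A,y)$ to $\R^n$.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $2\le k\le n/2$, $\epsilon\in(0,\frac1{10}]$ and $\rho\in(0,\frac14]$, and let $D$ be a decoder.
\begin{enumerate}
\item[(a)] If $\Pr(\|D(A,\sign(Ax))-x\|\le\epsilon)\ge1-\rho$ for each $x\in\X$, then
$m\ge\frac c\epsilon\big(k\log\frac{en}k+\log\frac1\rho\big)$.
\item[(b)] If $\Pr(\|D(A,\sign(Ax))-x\|\le\epsilon\text{ for all }x\in\X)\ge1-\rho$, then
$m\ge\frac c\epsilon\big(k\log\frac{en}{k\epsilon}+\log\frac1\rho\big)$.
\item[(c)] Let $A$ be any matrix, and let $\tau\in(0,\frac12]$ with $\tau m$ an integer. There are $x\in\X$ and a $\tau$-corrupted response $y$ for $x$ with $\|D(A,y)-x\|\ge2\tau$.
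\end{enumerate}
\end{theorem}

Parts (a) and (c) follow from standard testing arguments, and the substance is in (b). Parts (a) and (b) concern Gaussian matrices only.

\begin{proposition}[Tightness for BIHT]\label{prop:biht}
Fix $2\le k\le n$ and $\tau\in(0,\frac14]$, and let $x=e_1$. With probability tending to one as $m\to\infty$, there is a $\tau$-corrupted response for $x$ on which every iterate $t\ge1$ of normalized BIHT, from any initialization, has error at least $c\,\tau\sqrt{\log(1/\tau)}$.
\end{proposition}

\subsection{A Banded RAIC under Adversarial Noise}

The main technical theorem controls one update, for one signal and at one distance scale $r$.

\begin{theorem}[Banded RAIC]\label{thm:raic}
Fix $x\in\X$ and $r,\delta>0$ with $L/m\le\delta\le r/C_1^2$. With probability at least $1-2e^{-\delta m}$,
\[
\big\|T_{2k}\big(x-H(y,v)\big)\big\|\le C_1\sqrt{\delta r}+4\sqrt{\tau r}
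\]
for all $v\in\X$ with $\|x-v\|\le r$, all $\tau\in[0,r/100]$, and all $\tau$-corrupted responses $y$ for $x$.
\end{theorem}

\subsection{Technical Overview}

The proof of the upper bounds has four ingredients.

\emph{(I) The band limits the adversary.} Against BIHT, the adversary flips the $\tau m$ rows with the largest components in a chosen direction. These components have size about $\sqrt{\log(1/\tau)}$. A band of width about $r$ contains about $rm$ rows, whose squared components in any sparse direction sum to $O(rm)$. By Cauchy--Schwarz, flips inside the band move the update by $O(\sqrt{\tau r})$. The recursion $r\mapsto C\sqrt{(\delta+\tau)r}$ has its fixed point at $O(\delta+\tau)$.

\emph{(II) The band introduces no bias at the correct angle.} If $\hat\theta$ is replaced by the true angle, the noiseless update \eqref{eq:update} has expectation exactly $x$. This expectation is Lipschitz in the angle, and the adversary can shift $\hat\theta$ by at most $\pi\tau$. For this reason no schedule of widths is needed.

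\emph{(III) Sampling error is local.} For fixed $x$, the rows that matter at scale $r$ mostly lie in a slab of width $O(r)$ around $x^\perp$. We split them into layers, each contained in a slab that does not depend on $v$. A maximal inequality that takes this envelope into account then produces no factor of $\log(1/r)$. The outermost rows are handled by convexity.

\emph{(IV) Robustness implies universality.} A response for $x$ is a slightly more corrupted response for a nearby point of a net. Since the error is linear in the corruption level, this substitution costs only a constant factor. The union bound over the net accounts for the term $k\log(1/\epsilon)$ in \eqref{eq:m}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:fixed}}\label{sec:pfmain}

\subsection{Intermediate Results}

The first lemma is the usual deterministic step (cf.\ \cite[Lemma 4.1]{MM2}, where the constant is $4$).

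\begin{lemma}\label{lem:proj}
For every $x\in\X$ and $t\ge1$, we have $\|x-\xh t\|\le2\|T_{2k}(x-\tilde x^{(t)})\|$.
\end{lemma}

\begin{proof}
The point $\xh t$ maximizes $\ip{\tilde x^{(t)}}{\cdot}$ over $\X$, and $x-\xh t$ is $2k$-sparse. Hence
\[
\tfrac12\|x-\xh t\|^2=\ip x{x-\xh t}\le\ip{x-\tilde x^{(t)}}{x-\xh t}\le\|T_{2k}(x-\tilde x^{(t)})\|\,\|x-\xh t\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:conv}
Fix $x\in\X$, $\epsilon\in(0,1]$ and $\lambda\in\{\frac12,\frac34\}$. Put $\delta=\epsilon/(25C_1)^2$ and suppose $\delta m\ge L$. Consider the event that
\[
\|x-\xh t\|\le2^{\lambda^t}(\epsilon+100\tau)^{1-\lambda^t}
\]
for all $\tau\ge0$, all $\tau$-corrupted responses for $x$ and all $t\ge0$. It fails with probability at most $C\log(e/\epsilon)\,e^{-\delta m}$ if $\lambda=\frac12$, and at most $Ce^{-\delta m}$ if $\lambda=\frac34$.
\end{lemma}

\begin{proof}
Let $r_j=(5/4)^j\epsilon$ and $\delta_j=\delta\,(r_j/\epsilon)^{2\lambda-1}$ for $0\le j\le J$, where $J$ is the first index with $r_J\ge2$. Then $L/m\le\delta_j\le r_j/C_1^2$, so Theorem~\ref{thm:raic} applies to each pair $(r_j,\delta_j)$. The total failure probability is at most $2\sum_je^{-\delta_jm}$. For $\lambda=\frac12$ this equals $2(J+1)e^{-\delta m}$. For $\lambda=\frac34$ it is at most $Ce^{-\delta m}$, because $\delta_j=(5/4)^{j/2}\delta$ and $\delta m\ge1$. Assume that none of the failures occurs.

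Write $\epsilon_0=\epsilon+100\tau$ and $R_t=2^{\lambda^t}\epsilon_0^{1-\lambda^t}$. If $\epsilon_0>2$, then $R_t\ge2$ and there is nothing to prove. Otherwise $R_t\in[\epsilon_0,2]$, and we use induction on $t$, starting from $R_0=2$.

Suppose $\|x-\xh t\|\le R_t$, and choose $j$ with $R_t\le r_j\le\frac54R_t$. Then $\tau\le\epsilon_0/100\le r_j/100$. By Lemma~\ref{lem:proj} and Theorem~\ref{thm:raic},
\begin{align*}
\|x-\xh{t+1}\|&\le2C_1\sqrt{\delta_jr_j}+8\sqrt{\tau r_j}
=\tfrac2{25}\,\epsilon^{1-\lambda}r_j^\lambda+8\sqrt{\tau r_j}\\
&\le0.1\,\epsilon_0^{1-\lambda}R_t^\lambda+0.9\sqrt{\epsilon_0R_t}
\le\epsilon_0^{1-\lambda}R_t^\lambda=R_{t+1}.
\end{align*}
The second line uses $0.8\sqrt{5/4}<0.9$, and then $R_t\ge\epsilon_0$ and $\lambda\ge\frac12$.
\end{proof}

The last lemma, proved in Appendix~\ref{app:tail}, allows a signal to be replaced by a point of a net.

\begin{lemma}\label{lem:hamming}
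Fix $x'\in S^{n-1}$ and $r\ge L/m$. With probability at least $1-2e^{-rm}$, every $x\in x'+rK$ satisfies $d_H(\sign(Ax),\sign(Ax'))\le C_2\,rm$.
\end{lemma}

\subsection{Proof of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Apply Lemma~\ref{lem:conv} with $\lambda=\frac34$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma=\epsilon/C_3$, and let $\mathcal C\subset\X$ be a $\gamma$-net of $\X$ with $|\mathcal C|\le\binom nk(3/\gamma)^k$. At every $x'\in\mathcal C$, apply Lemma~\ref{lem:conv} with $\lambda=\frac12$ and accuracy $\epsilon/2$. Also apply Lemma~\ref{lem:hamming} with $r=2^j\gamma$ for all $j\ge0$. If the constant in \eqref{eq:m} is large enough, the hypotheses of both lemmas hold, and the total failure probability is at most
\[
\binom nk\Big(\frac{3C_3}\epsilon\Big)^k\cdot C\log\frac e\epsilon\cdot e^{-c\epsilon m}\le\rho .
\]
Assume that no failure occurs.

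Let $y$ be a $\tau$-corrupted response for $x\in S^{n-1}$. Choose $x'\in\mathcal C$ within distance $\gamma$ of $T_k(x)/\|T_k(x)\|$, and put $s=2\sigma_k(x)+\gamma$. We claim that $x-x'\in sK$. Split $x-T_k(x)$ into blocks of $k$ entries in order of decreasing magnitude. The Euclidean norm of each block after the first is at most $k^{-1/2}$ times the $\ell_1$ norm of the preceding block. The norms of the blocks therefore sum to at most $\sigma_k(x)$, and so $x-T_k(x)\in\sigma_k(x)K$. The vector $T_k(x)-x'$ is $2k$-sparse, with norm at most $1-\|T_k(x)\|+\gamma\le\sigma_k(x)+\gamma$. This proves the claim.

It follows that $\|x-x'\|\le s$. Choosing $j$ with $s\le2^j\gamma\le2s$, we also see that $y$ is a $(\tau+2C_2s)$-corrupted response for $x'$. The algorithm has no access to the signal other than through $y$, so the guarantee for $x'$ applies. With $R_t(z)=2^{2^{-t}}z^{1-2^{-t}}$, it gives
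\[
\|x-\xh t\|\le s+R_t\big(\tfrac\epsilon2+100\tau+200C_2s\big)=s+R_t(\epsilon_0-2s),
\]
where the equality holds because $(200C_2+2)s=C_3\sigma_k(x)+\epsilon/2$.

The theorem is trivial if $t=0$ or $\epsilon_0>2$. Otherwise $R_t'(z)=(1-2^{-t})(2/z)^{2^{-t}}\ge\frac12$ on $(0,\epsilon_0]$, and therefore $s+R_t(\epsilon_0-2s)\le R_t(\epsilon_0)$.
\end{proof}

\section{Proof of the Main Technical Theorem (Theorem \ref{thm:raic})}\label{sec:pfraic}

\subsection{Discussion and Preliminaries}

Let $x,v\in\X$ form an angle $\theta\in[0,\pi]$, and let $\Pi$ be the orthogonal projection onto $v^\perp$. For $b\ge0$ and $\alpha\in[0,\pi]$, define
\[
\xi_b(a)=\tfrac12(\sign a_x-\sign a_v)\,\I(|a_v|<b),
\qquad
\bar H(\alpha)=v\cos\alpha+\eta\,\Pi\,P[a\,\xi_{\sin\alpha}(a)].
\]
Thus $\bar H(\alpha)$ is the expected noiseless update when the angle estimate is held at $\alpha$.

\begin{lemma}\label{lem:pop}
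For all $\alpha\in[0,\pi]$, we have $\|\bar H(\alpha)-x\|\le\frac\eta\pi|\alpha-\theta|$.
\end{lemma}

\begin{proof}
If $\theta\in\{0,\pi\}$, then $\xi_b$ depends only on $a_v$. In that case $\bar H(\alpha)=v\cos\alpha$ and $x=v\cos\theta$, and the claim follows from $\eta>\pi$.

Otherwise write $x=v\cos\theta+u\sin\theta$ with $u\perp v$ a unit vector. The components of $a$ along $v$, along $u$, and orthogonal to both are independent and centered. A standard normal $G$ satisfies $\E[G\sign(G+s)]=2\phi(s)$. Conditioning on $a_v$ therefore gives
\[
\Pi\,P[a\,\xi_b]=\frac u2\,P\big[a_u\sign(a_u+a_v\cot\theta)\,\I(|a_v|<b)\big]
=u\int_{-b}^b\phi(s)\phi(s\cot\theta)\,ds
=\frac{u\sin\theta}{\sqrt{2\pi}}\,\psi\Big(\frac b{\sin\theta}\Big).
\]
Consequently
\[
\bar H(\alpha)=v\cos\alpha+u\sin\theta\,\frac{\psi(\sin\alpha/\sin\theta)}{\psi(1)},
\]
and $\bar H(\theta)=x$. Since $\psi'/\psi(1)\le\eta/\pi$, we have $\|\bar H'(\alpha)\|^2\le\sin^2\alpha+(\eta/\pi)^2\cos^2\alpha\le(\eta/\pi)^2$.
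\end{proof}

All the empirical averages that we need can be expressed through one family of sets. For fixed $x\in\X$ and $r>0$, let $\mathcal S_r$ consist of the sets
\[
S(s,v,I)=\{a\in\R^n:\ \sign a_x=s,\ \ s\,a_v\in I\},
\]
where $s\in\{-1,1\}$, $v\in\X$ satisfies $\|x-v\|\le r$, and $I\subseteq(-\infty,r)$ is an interval. The following lemma is proved in Appendix~\ref{app:dev}. We interpret $a_w^0$ as $1$.

\begin{lemma}\label{lem:dev}
Fix $x\in\X$ and $L/m\le\delta\le r$. With probability at least $1-2e^{-\delta m}$,
\[
\big|(P_m-P)\big[a_w^p\,\I(a\in S)\big]\big|\le C_0\sqrt{\delta r}
\qquad\text{for all }S\in\mathcal S_r,\ w\in U,\ p\in\{0,1,2\}.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:raic}}

\begin{proof}
Work on the event of Lemma~\ref{lem:dev} at radius $2r$, and let $\Delta=C_0\sqrt{2\delta r}$ be the bound it provides. The hypothesis $\delta\le r/(150C_0)^2$ gives $\Delta\le r/100$. Take $v,\tau,y$ as in the theorem, let $\hat\theta$ and $h$ be as in \eqref{eq:update}, and put $b=\sin\hat\theta$.

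\emph{The angle.} The set $\{\sign a_x\ne\sign a_v\}$ has Gaussian measure $\theta/\pi$. It is the disjoint union of $S(1,v,(-\infty,0))$ and $S(-1,v,(-\infty,0])$. Lemma~\ref{lem:dev} with $p=0$ and the triangle inequality for $d_H$ give $|\hat\theta-\theta|\le\pi(\tau+2\Delta)$. By Lemma~\ref{lem:pop},
\begin{equation}\label{eq:bias}
\|\bar H(\hat\theta)-x\|\le\eta(\tau+2\Delta).
\end{equation}
Since $\sin\theta\le\|x-v\|\le r$, we also obtain $b\le r+3\pi r/100\le1.1r$.

\emph{The sampling error.} Let $w'$ be a $2k$-sparse unit vector and let $w=\Pi w'$. Then $w\in U$ and
\begin{equation}\label{eq:test}
\ip{H(y,v)-\bar H(\hat\theta)}{w'}=\eta\big(\ip hw-P[a_w\xi_b]\big).
\end{equation}
The function $\xi_b$ is the indicator of $S(1,v,(-b,0))$ minus that of $S(-1,v,(-b,0])$. Lemma~\ref{lem:dev} is uniform over intervals, so it applies although $b$ depends on the data. With $p=1$ it yields
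\begin{equation}\label{eq:sampling}
|(P_m-P)[a_w\xi_b]|\le2\Delta .
\end{equation}

\emph{The corruption.} The band $\{|a_v|<b\}$ is the disjoint union of the two sets $S(\pm1,v,(-b,b))$, which lie in $\mathcal S_{2r}$. As $w\perp v$, the variables $a_w$ and $a_v$ are independent under $P$. Lemma~\ref{lem:dev} with $p=2$ gives
\[
P_m\big[a_w^2\,\I(|a_v|<b)\big]\le\psi(b)+2\Delta\le0.8\cdot1.1r+0.02r=0.9r .
\]
The numbers $\frac12(y_i-\sign\ip{A_i}x)$ lie in $\{-1,0,1\}$, and at most $\tau m$ of them are nonzero. By Cauchy--Schwarz,
\begin{equation}\label{eq:noise}
\big|\ip hw-P_m[a_w\xi_b]\big|
=\Big|\frac1m\sum_{i=1}^m\frac{y_i-\sign\ip{A_i}x}2\,\ip{A_i}w\,\I(|\ip{A_i}v|<b)\Big|
\le\sqrt{0.9\,\tau r}.
\end{equation}

Combine \eqref{eq:bias}--\eqref{eq:noise}, take the supremum over $w'$, and use $\tau\le0.1\sqrt{\tau r}$ and $\eta<3.7$:
\[
\|T_{2k}(x-H(y,v))\|\le4\eta\Delta+\eta\big(0.1+\sqrt{0.9}\big)\sqrt{\tau r}\le C_1\sqrt{\delta r}+4\sqrt{\tau r}.\qedhere
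\]
\end{proof}

\appendix

\section{Proofs of the Concentration Inequalities -- Lemmas \ref{lem:hamming} and \ref{lem:dev}}

We use two standard results on empirical processes. In both, $\mathcal F$ is a countable class of measurable functions and $Z=\sup_{f\in\mathcal F}|(P_m-P)f|$. The first is \cite[Corollary 5.1]{CCK} combined with the entropy bound \cite[Theorem 2.6.7]{VW}; see also \cite{GK}. The second is Talagrand's inequality, in the form that follows from \cite{Bou}.

\begin{fact}\label{fact:max}
Suppose the subgraphs $\{(a,t):t<f(a)\}$, $f\in\mathcal F$, have VC dimension at most $V$, where $V\ge1$. Suppose also that $|f|\le F\le B$ and $Pf^2\le\sigma^2\le PF^2$ for all $f\in\mathcal F$, where $F$ is a measurable function and $B,\sigma>0$ are constants. With $\ell=\log(e\sqrt{PF^2}/\sigma)$,
\[
\E Z\le C\Big(\sigma\sqrt{\frac{V\ell}m}+\frac{BV\ell}m\Big).
\]
\end{fact}

\begin{fact}\label{fact:tal}
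Suppose $|f|\le B$ and $Pf^2\le\sigma^2$ for all $f\in\mathcal F$. For every $\delta>0$, with probability at least $1-e^{-\delta m}$, we have $Z\le2\,\E Z+C(\sigma\sqrt\delta+B\delta)$.
\end{fact}

\subsection{Tail Estimates and the Proof of Lemma \ref{lem:hamming}}\label{app:tail}

\begin{lemma}\label{lem:gauss}
If $\|x\|=1$, $\|u\|\le1$ and $r>0$, then $P\big[e^{a_u^2/4}\,\I\big(|a_x|\le r(1+|a_u|)\big)\big]\le5r$.
\end{lemma}

\begin{proof}
For $r\ge\frac12$, use $Pe^{a_u^2/4}\le\sqrt2$. For $r<\frac12$, write $a_x=G$ and $a_u=\alpha G+\beta G'$, with $G,G'$ independent standard normals and $\alpha^2+\beta^2\le1$. Then $a_u^2\le G^2+G'^2$, and the event in the indicator implies $|G|\le2r(1+|G'|)$. The expectation is therefore at most
\[
\frac1{2\pi}\int_\R4r(1+|s|)\,e^{-s^2/4}\,ds=\frac{2r}\pi\,(2\sqrt\pi+4)\le5r.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tail}
Fix $x\in S^{n-1}$, $r>0$, $M\ge1$ and $\delta\ge L/m$. With probability at least $1-e^{-\delta m}$,
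\[
\sup_{u\in K}P_m\big[a_u^2\,\I(|a_u|\ge M,\ |a_x|\le r|a_u|)\big]\le C\big(re^{-M^2/128}+\delta\big).
\]
\end{lemma}

\begin{proof}
Let $\kappa(a)=\max\{M,|a_x|/r\}$ and $Q(u)=P_m[(2|a_u|-\kappa)_+^2]$. The function $Q$ is convex. It dominates the average in the statement, because $|a_u|\ge\kappa$ implies $2|a_u|-\kappa\ge|a_u|$.

Take a $\frac12$-net of the unit ball of each coordinate subspace of dimension $\min\{3k,n\}$, and let $\mathcal M\subset U$ be their union. The nets can be chosen so that $|\mathcal M|\le e^{3L}5^{3k}\le e^{8L}$. Successive approximation writes each $u\in U$ as $\sum_{j\ge0}2^{-j}u_j$ with $u_j\in\mathcal M$. Hence $K\subseteq2\conv(\mathcal M)$, and by convexity
\[
\sup_{u\in K}Q(u)\le\max_{u\in\mathcal M}Q(2u)\le16\max_{u\in\mathcal M}P_mW_u,
\qquad
W_u=a_u^2\,\I\big(|a_u|\ge\tfrac M4,\ |a_x|\le4r|a_u|\big).
\]
When $|a_u|\ge M/4$, we have $e^{a_u^2/8}\le e^{-M^2/128}e^{a_u^2/4}$. Lemma~\ref{lem:gauss} thus gives $Pe^{W_u/8}\le1+20re^{-M^2/128}$. By Markov's inequality applied to $\exp(mP_mW_u/8)$,
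\[
\Pr\big(\tfrac18P_mW_u>20re^{-M^2/128}+9\delta\big)\le e^{-9\delta m}.
\]
A union bound over $\mathcal M$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hamming}]
Let $x=x'+ru$ with $u\in K$. If $\sign a_x\ne\sign a_{x'}$, then $|a_{x'}|\le r|a_u|$. Hence
\[
\I(\sign a_x\ne\sign a_{x'})\le\I(|a_{x'}|\le r)+a_u^2\,\I(|a_u|\ge1,\ |a_{x'}|\le r|a_u|).
\]
The number $N$ of rows with $|\ip{A_i}{x'}|\le r$ satisfies $\E e^N\le e^{2rm}$, so $N\le3rm$ with probability at least $1-e^{-rm}$. The second term is controlled, uniformly in $u$, by Lemma~\ref{lem:tail} with $M=1$ and $\delta=r$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:dev}}\label{app:dev}

\begin{proof}
It suffices to treat $v$ and $w$ in countable dense subsets of their ranges, and open intervals $I$ with rational endpoints. Indeed, every function in the lemma is a pointwise limit of such functions. To see this, approach each endpoint of $I$ from outside if it belongs to $I$ and from inside otherwise, and let the approximations of $v$ converge faster than the endpoints. Both $P_m$ and, by dominated convergence, $P$ pass to the limit.

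Given $S=S(s,v,I)$ and $f=a_w^p\,\I(a\in S)$, put
\[
z=(x-v)/r\in U,\qquad Y=\max\{|a_w|,|a_z|\}.
\]
On $S$ we have $|f|\le\max\{1,Y^2\}$ and
\begin{equation}\label{eq:wedge}
|a_x|=s\,a_v+r\,s\,a_z\le r(1+Y).
\end{equation}
Applying Lemma~\ref{lem:gauss} to $w$ and to $z$ gives
\begin{equation}\label{eq:expY}
P\big[e^{Y^2/4}\,\I(a\in S)\big]\le10r .
\end{equation}
In particular $Pf^2\le Cr$. Let $M=\lceil\sqrt{128\log(er/\delta)}\,\rceil$. Since $\delta\le r$,
\begin{equation}\label{eq:M}
re^{-M^2/128}\le\delta\qquad\text{and}\qquad M^4\delta\le C\sqrt{\delta r}.
\end{equation}
We decompose
\[
f=f\,\I(Y\ge M)+\sum_{j=1}^Mf_j,\qquad f_j=f\,\I(j-1\le Y<j),
\]
and let $\mathcal F_j$ be the class of all functions $f_j$ obtained in this way.

\emph{Step (a): the outer part.} By \eqref{eq:wedge},
\[
|f|\,\I(Y\ge M)\le\sum_{u\in\{w,z\}}a_u^2\,\I(|a_u|\ge M,\ |a_x|\le2r|a_u|).
\]
Lemma~\ref{lem:tail} and \eqref{eq:M} show that, with probability at least $1-e^{-\delta m}$, we have $P_m[|f|\,\I(Y\ge M)]\le C\delta$ for all $f$. Moreover, \eqref{eq:expY} gives $P[|f|\,\I(Y\ge M)]\le Cre^{-M^2/8}\le C\delta$.

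\emph{Step (b): the VC dimension of a layer.} Fix $p$, $s$, and coordinate sets of sizes $k$ and $\min\{3k,n\}$ containing the supports of $v$ and $w$. There are at most $6e^{4L}$ such choices. At most $4k+2\le6k$ real parameters remain, namely the entries of $v$ and $w$ and the endpoints of $I$.

For a given point $(a,t)$, the truth of $t<f_j(a)$ is determined by comparing $s\,a_v$ with the endpoints of $I$, comparing $a_w$ and $a_z$ with $\pm(j-1)$ and $\pm j$, and comparing $a_w$ with $t$ and $\pm\sqrt{|t|}$. These comparisons are the signs of $13$ affine functions of the parameters. Any $q\ge d$ affine functions on $\R^d$ have at most $(2eq/d)^d$ sign patterns in $\{-,0,+\}^q$. So if the subgraphs of $\mathcal F_j$ shatter $N\ge k$ points, then
\[
2^N\le6e^{4L}(CN/k)^{6k}.
\]
As $k\le L$, this forces $N\le CL$. The VC dimension is therefore at most $CL\le C\delta m$.

\emph{Step (c): the expected deviation of a layer.} By \eqref{eq:wedge}, the class $\mathcal F_j$ has the envelope
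\[
F_j=j^2\,\I(|a_x|\le2jr),\qquad PF_j^2\le2j^5r .
\]
By \eqref{eq:expY}, $Pf_j^2\le10j^4e^{-(j-1)^2/4}r\le C'rj^{-4}$ for a universal constant $C'\ge2$. Apply Fact~\ref{fact:max} with $B=j^2$ and $\sigma^2=\min\{PF_j^2,\,C'rj^{-4}\}$. Then $PF_j^2/\sigma^2\le j^9$, so $\ell\le Cj$, with no dependence on $r$. We obtain
\[
\E\sup_{f_j\in\mathcal F_j}|(P_m-P)f_j|\le C\big(j^{-3/2}\sqrt{\delta r}+j^3\delta\big).
\]

\emph{Step (d): summing the layers.} Let $Z=\sup_f|(P_m-P)[f\,\I(Y<M)]|$. Step (c) and \eqref{eq:M} give $\E Z\le C(\sqrt{\delta r}+M^4\delta)\le C\sqrt{\delta r}$. The functions $f\,\I(Y<M)$ are bounded by $M^2$ and have second moments at most $Cr$. By Fact~\ref{fact:tal} and \eqref{eq:M}, $Z\le C\sqrt{\delta r}$ with probability at least $1-e^{-\delta m}$. Together with Step (a), this proves the lemma.
\end{proof}

\section{Proofs of the Lower Bounds}

\subsection{Proof of Theorem \ref{thm:lower}}

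\begin{proof}[Proof of (a)]
Two points of $\X$ at angle $\pi\epsilon$ are at distance $2\sin(\pi\epsilon/2)>2\epsilon$. Their responses coincide with probability $(1-\epsilon)^m\ge e^{-2\epsilon m}$, and in that event $D$ fails on one of them. Hence $2\rho\ge e^{-2\epsilon m}$. As $\rho\le\frac14$, this gives
\begin{equation}\label{eq:twopoint}
\epsilon m\ge\tfrac14\log\tfrac1\rho\ge\tfrac12\log2 .
\end{equation}

Next we construct a packing. Let $d=k-1$ and $q=2\lfloor(n-1)/d\rfloor\ge\max\{4,n/k\}$. Choose $d$ disjoint blocks of $q/2$ coordinates in $\{2,\dots,n\}$. Identify words in $[q]^d$ with the unit vectors that have exactly one nonzero entry, equal to $\pm d^{-1/2}$, in each block. A Hamming ball of radius $d/4$ contains at most $2^dq^{d/4}\le q^{3d/4}$ words. Greedy selection therefore yields a set $W$ of such vectors with pairwise Euclidean distances greater than $1/\sqrt2$ and
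\[
\log|W|\ge\tfrac d4\log q\ge L/16 .
\]
With $r=4\epsilon$, the points $x_w=(e_1+rw)/\sqrt{1+r^2}$, $w\in W$, lie in $\X$ and are more than $2\epsilon$ apart.

Draw $w$ uniformly from $W$, independently of $A$, and let $y=\sign(Ax_w)$. Given $A_{i,1}=g$, the bit $y_i$ equals $1$ with probability $\Phi(g/r)$, where $\Phi$ is the normal distribution function. Write $\mathsf H$ for entropy and $\mathsf h$ for the binary entropy function. The mutual information between $w$ and $(A,y)$ is at most
\[
\mathsf H(y\mid A)\le\sum_{i=1}^m\mathsf H(y_i\mid A_{i,1})=m\int\phi(g)\,\mathsf h(\Phi(g/r))\,dg\le mr\int\mathsf h(\Phi(s))\,ds\le C\epsilon m .
\]
Rounding the output of $D$ identifies $w$ with probability at least $\frac34$. Fano's inequality gives $\frac34\log|W|\le C\epsilon m+\log2$. With \eqref{eq:twopoint}, this proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
The hypothesis of (b) implies that of (a), so it remains to prove $m\ge c\frac k\epsilon\log\frac1\epsilon$. Call $A$ \emph{ambiguous} if two points of $\X$ more than $2\epsilon$ apart have the same response. By hypothesis, this has probability at most $\frac14$.

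\emph{The case $k=2$.} In the plane of the first two coordinates, divide the lines through the origin into $N=\lfloor1/(2\epsilon)\rfloor\ge5$ sectors of angle $\pi/N$. Each hyperplane $A_i^\perp$ meets the plane in a line lying in a uniformly random sector. A sector containing no such line contains two unit vectors at angle $\pi\epsilon$ with the same response, which makes $A$ ambiguous.

The number $Z$ of empty sectors has $\E Z=N(1-1/N)^m\ge Ne^{-2m/N}$. Since $1-2/N\le(1-1/N)^2$, we also have $\E Z^2\le\E Z+(\E Z)^2$. If $m\le\frac12N\log N$, then $\E Z\ge1$ and $\Pr(Z>0)\ge(\E Z)^2/\E Z^2\ge\frac12$, a contradiction. Hence $m>\frac12N\log N$, as required.

\emph{The case $k\ge3$.} Let $d=k-1$ and $r=2\epsilon$. Write the first $k$ coordinates of $A_i$ as $(B_i,g_i)\in\R^d\times\R$. Call $u\in S^{d-1}$ \emph{free} if
\[
|\ip{B_i}u|>r|g_i|\qquad\text{for all }i .
\]
If $u$ is free, the two points $(u,\pm r,0,\dots,0)/\sqrt{1+r^2}$ have the same response and are more than $2\epsilon$ apart. Let $Z$ be the normalized surface measure of the free points. Then $Z>0$ implies that $A$ is ambiguous.

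Put $p_i=\psi(r|g_i|)$ and $\omega_i=p_i/(1-p_i)$. The bounds $\psi(s)\le s$ and $1-\psi(s)\ge ce^{-s^2}$ give $\omega_i^2\le Cr^2g_i^2e^{2r^2g_i^2}$. As $r\le\frac15$, it follows that $\E\omega_i^2\le Cr^2$ and $\E\omega_i\le Cr$. By Markov's inequality, there is a universal constant $C'$ such that, with probability at least $\frac34$,
\begin{equation}\label{eq:omega}
\sum_i\omega_i\le C'mr\qquad\text{and}\qquad\sum_i\omega_i^2\le C'mr^2 .
\end{equation}
Condition on values $g_1,\dots,g_m$ satisfying \eqref{eq:omega}. Then $\E Z=\prod_i(1-p_i)$.

Consider $u,u'\in S^{d-1}$ with $q=\ip u{u'}\in(-1,1)$, and let $\zeta=(1-q^2)^{-1/2}$. Given $\ip{B_i}u$, the variable $\ip{B_i}{u'}$ is normal with variance $\zeta^{-2}$. Its probability of lying in $[-r|g_i|,r|g_i|]$ is largest when its mean is zero. By concavity of $\psi$, that probability is at most $\psi(\zeta r|g_i|)\le\min\{1,\zeta p_i\}$. Thus both $u$ and $u'$ satisfy the $i$th constraint with probability at most
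\[
1-2p_i+p_i\min\{1,\zeta p_i\}=(1-p_i)^2\big(1+\min\{\omega_i,\ \omega_i^2(\zeta-1)\}\big).
\]
Multiplying over $i$ and using \eqref{eq:omega},
\[
\frac{\Pr(u\text{ and }u'\text{ are free})}{(\E Z)^2}\le\exp\big(C'mr\min\{1,r(\zeta-1)\}\big)\le\zeta^{\beta},
\qquad\beta=\frac{C'mr}{\log(1+1/r)} .
\]
The last step uses $\min\{1,r(\zeta-1)\}\le\log\zeta/\log(1+1/r)$. This holds on $[1,1+1/r]$ by concavity of the logarithm, and for larger $\zeta$ by monotonicity.

For independent uniform $u,u'$, the inner product $q$ has density $(1-q^2)^{(d-3)/2}/\mathrm B(\frac12,\frac{d-1}2)$, where $\mathrm B$ is the beta function. If $\beta\le(d-1)/2$, then
\[
\frac{\E Z^2}{(\E Z)^2}\le\E_q\,\zeta^{(d-1)/2}=\frac{\mathrm B(\frac12,\frac{d-1}4)}{\mathrm B(\frac12,\frac{d-1}2)}\le2 .
\]
The last inequality holds because $t\,\mathrm B(\frac12,t)=\sqrt\pi\,\Gamma(t+1)/\Gamma(t+\frac12)$ is increasing, by log-convexity of $\Gamma$. So $Z>0$ with conditional probability at least $\frac12$, and $A$ is ambiguous with probability at least $\frac38$. This is a contradiction. Hence $\beta>(k-2)/2\ge k/6$, which gives $m\ge c\frac k\epsilon\log\frac1\epsilon$.
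\end{proof}

\begin{proof}[Proof of (c)]
Let $x(\alpha)=(\cos\alpha,\sin\alpha,0,\dots,0)$. For $\alpha$ uniform on $[0,2\pi)$, any fixed row gives different signs to $x(\alpha)$ and $x(\alpha+2\pi\tau)$ with probability at most $2\tau$. For some $\alpha$, the two responses therefore differ in at most $2\tau m$ places, and a single $y$ is a $\tau$-corrupted response for both points. Their distance is $2\sin(\pi\tau)\ge4\tau$, so $D(A,y)$ is at distance at least $2\tau$ from one of them.
\end{proof}

\subsection{Proof of Proposition \ref{prop:biht}}

\begin{proof}
Choose $q$ with $1-\Phi(q)=\tau/2$, so that $q\ge c\sqrt{\log(1/\tau)}$. The variable $G_i=-A_{i,2}\sign(A_{i,1})$ is standard normal and independent of $A_{i,1}$. Flip the $i$th sign exactly when $G_i>q$. With probability tending to one, this uses at most $\tau m$ flips. By the law of large numbers,
\[
\frac{\sqrt{2\pi}}{2m}A^{\mathsf T}y\ \longrightarrow\ x^*=(1-\tau,\ \mu,\ 0,\dots,0),\qquad\mu=\sqrt{2\pi}\,\phi(q)\le1 .
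\]
The inequality $1-\Phi(q)\le\phi(q)/q$ shows that $\mu\ge q\tau$.

Halfspaces in $\R^n$ form a VC class and $\|A_1\|$ is integrable. The uniform law of large numbers therefore gives $\frac{\sqrt{2\pi}}{2m}A^{\mathsf T}\sign(Av)\to v$ uniformly over $v\in S^{n-1}$. Hence the BIHT update $v+\frac{\sqrt{2\pi}}{2m}A^{\mathsf T}(y-\sign(Av))$ converges to $x^*$ uniformly in $v$.

Since $x^*$ is nonzero and $2$-sparse, the thresholded and normalized update converges uniformly to $x^*/\|x^*\|$. The second coordinate of this vector is at least $\mu/\sqrt2$. With probability tending to one, every iterate with $t\ge1$ is thus at distance at least $\mu/2\ge c\,\tau\sqrt{\log(1/\tau)}$ from $e_1$.
\end{proof}

\end{document}
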